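# Genealogies of particle filters: an explicit Kingman clock, the sharp error rate, and convergence without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the genealogy of $n$ out of $N$ particles in sequential Monte Carlo with multinomial resampling. Under a stability condition weaker than strong mixing, the whole genealogy is within $Cn^2/N$ in total variation of Kingman's coalescent run on an explicit deterministic clock. This rate is optimal. For ergodic hidden Markov models we obtain the Kingman limit under an integrability condition alone, which covers the Gaussian autoregression observed in noise. In both settings the tree of all $N$ particles has height of order $N$, and we identify its limit law.

## 1. Introduction

### 1.1 Setting

Time runs forward through generations $p=0,\dots,T$. We are given an initial law $\eta_0$, Markov kernels $P_p$ and potentials $G_p>0$. The particles $\xi_0^1,\dots,\xi_0^N$ are i.i.d. with law $\eta_0$. Given the past, each particle of generation $p$ independently picks a parent $j$ with probability proportional to $G_{p-1}(\xi_{p-1}^j)$, and then a position from $P_p(\xi_{p-1}^j,\cdot)$. Potentials that also depend on the parent's position are covered by taking pairs as states.

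Multiplying $G_p$ by a constant changes nothing, so we normalise recursively:
$$\eta_p(G_p)=1,\qquad Q_{p+1}(x,dy)=G_p(x)P_{p+1}(x,dy),\qquad \eta_{p+1}=\eta_pQ_{p+1}.$$
Put $Q_{p,q}=Q_{p+1}\cdots Q_q$, $h_{p,q}=Q_{p,q}1$ and $h_p=h_{p,T}$. Then $\eta_p(h_{p,q})=1$. Our clock is
$$\kappa_p=\eta_p(h_p^2),\qquad \Lambda_p=\frac1N\sum_{q=p}^{T-1}\kappa_q .$$
In filtering terms, $\kappa_p-1$ is the $\chi^2$-divergence of the smoothing law $h_p\eta_p$ from the predictive law $\eta_p$.

Let $\Pi_p$ be the partition of particles $1,\dots,n$ of generation $T$ according to their ancestors in generation $p$. Let $\mathcal K$ be Kingman's $n$-coalescent, and let $\|\cdot\|$ be the supremum norm.

### 1.2 Previous results

Koskela, Jenkins, Johansen and Spanò [1] stated finite-dimensional convergence to $\mathcal K$ for fixed $n$, on a random clock built from offspring counts. They checked their conditions under two-sided bounds on the potentials and transition densities. Together with Brown, they later simplified the conditions [2] and stated weak convergence [3]. Rubenthaler then showed that a transition formula used in these papers fails when fitness is inherited (see [4]).

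The best result I know is the corrected theorem of [4]. It gives weak convergence for fixed $n$, and is verified under strong mixing for multinomial and stratified resampling. Its clock sums the sample's conditional merger probabilities given all particle positions, and restarts after each merger. That clock is random and implicit, and depends on $n$ and on the genealogy itself. The theorem gives no rate.

For the tree of all $N$ particles, Jacob, Murray and Rubenthaler [5] gave the height bound $O(N\log N)$ for potentials bounded above and below. On the basis of simulations, [1] suggested that the true order is $N$ and that strong mixing is unnecessary.

### 1.3 New results

Consider two conditions.

**(M)** There are $\varepsilon>0$ and $m\ge1$ such that $G_p(x)\ge\varepsilon G_p(y)$ and $P_{p+1}\cdots P_{p+m}(x,\cdot)\ge\varepsilon P_{p+1}\cdots P_{p+m}(y,\cdot)$ for all $p,x,y$.

**(S)** There are $B\ge1$ and $\rho\in(0,1)$ such that $G_p\le B$, and $\|Q_{p,q}f\|\le B\rho^{q-p}\|f\|$ whenever $p\le q$ and $\eta_q(f)=0$.

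The bounds in [1, Lemma 3] imply (M) with $m=2$, and (M) implies (S) (Section 2). Condition (S) imposes no lower bound on the potentials. Write
$$d_{n,N,T}=d_{TV}\big((\Pi_p)_{0\le p\le T},\ (\mathcal K(\Lambda_p))_{0\le p\le T}\big).$$

**Theorem 1.**

(a) Under (S) there are $c,C>0$, depending only on $B,\rho$, such that
$$d_{n,N,T}\le Cn^2/N\qquad\text{for all } 2\le n\le N\text{ and }1\le T\le e^{cN}.$$

(b) Under (M) this holds for every $T$.

(c) If $G_p\equiv1$, $T\ge N^2$, $3\le n\le N$ and $N$ is large, then $d_{n,N,T}\ge c\min(1,n^2/N)$.

Section 4 shows that the clock of [1] can give a wrong coalescence rate even under (M).

Next let $(X_p,Y_p)_{p\ge0}$ be a hidden Markov model on Polish spaces, with initial law $\eta_0$, kernel $P$ and observation density $g(x,y)>0$. The bootstrap filter has $P_p=P$ and $G_p\propto g(\cdot,Y_p)$, so $\eta_p$ and $h_{p,q}$ are functions of the data $Y$. Consider:

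**(E1)** The variables $h_{p,q}(X_p)$, $0\le p\le q$, are uniformly integrable.

**(E2)** There is a stationary ergodic sequence $(\Xi_p)$ such that $h_{p,q}(X_p)-\Xi_p\to0$ in probability as $\min(p,q-p)\to\infty$.

**Theorem 2.**

(a) Assume (E1) and (E2), and put $\kappa=\mathbb E\,\Xi_0$. Let $T/N\to\tau\in(0,\infty)$, and fix $n$ and $t^*<\tau$. The conditional law given $Y$ of $(\Pi_{T-\lfloor tN\rfloor})_{t\le t^*}$ converges in probability to the law of $(\mathcal K(\kappa t))_{t\le t^*}$, weakly for the Skorokhod $J_1$ topology.

(b) If $(X,Y)$ is stationary and ergodic, then (E1) implies (E2).

(c) Both conditions hold for $X_{p+1}=\alpha X_p+\mathcal N(0,\sigma_X^2)$, $Y_p=X_p+\mathcal N(0,\sigma_Y^2)$, with $|\alpha|<1$, $\sigma_X,\sigma_Y>0$ and any nondegenerate Gaussian $X_0$. Here $\kappa=1+VJ$, where $V,J>0$ solve
$$V=\sigma_X^2+\frac{\alpha^2\sigma_Y^2V}{V+\sigma_Y^2},\qquad J=\frac1{\sigma_Y^2}+\frac{\alpha^2J}{1+\sigma_X^2J}.\tag{1}$$

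Part (c) contains the example simulated in [1, Section 3], for which $\kappa\approx12.54$.

Finally, let $\mathcal H_N$ be the number of generations back to the most recent common ancestor of all of generation $T$, with $\mathcal H_N=\infty$ if there is none. Let $F$ be the distribution function of $\sum_{k\ge2}E_k/\binom k2$, where the $E_k$ are independent standard exponentials.

**Theorem 3.**

(a) Under (S), $\max_{p\le T}|\mathbb P(\mathcal H_N\le T-p)-F(\Lambda_p)|\to0$ as $N\to\infty$. The convergence is uniform over $T\le e^{cN}$ and over models with given $B,\rho$.

(b) Under (M), $\mathbb P(\min(\mathcal H_N,T)>tN)\le Ce^{-ct}$ for all $N,T,t$. In particular $\mathbb E\min(\mathcal H_N,T)\le CN$.

(c) In the setting of Theorem 2(a), $\mathbb P(\mathcal H_N\le tN\mid Y)\to F(\kappa t)$ in probability for $0<t<\tau$.

All three theorems concern multinomial resampling. I claim nothing for other schemes.

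**Sources of ideas.** The exact formula in Section 3.2 is related to the tree expansions of [6, 7] and to conditional particle systems [8]. Weighting colours by $h_p$ parallels Tough's use of the principal eigenfunction to obtain a Wright–Fisher limit for a time-homogeneous Fleming–Viot system [9]. The numbers $\kappa_p-1$ also govern the lognormal limit of the normalising constant [10]. The threshold $\sqrt N$ for triple mergers in the neutral model appears in [11]. The fractional-linear bound in Section 6 follows Agresti [12].

## 2. Stability estimates

In Sections 2 and 3, constants depend only on $B,\rho$, or on $\varepsilon,m$ when (M) is assumed. Define
$$\mu_p=\frac1N\sum_i\delta_{\xi_p^i},\qquad \phi_0=\eta_0,\qquad \phi_p=\frac{\mu_{p-1}Q_p}{\mu_{p-1}(G_{p-1})},\qquad Z_p=\prod_{q<p}\mu_q(G_q),$$
and $a_p=\phi_p(h_p)$, $b_p=\mu_p(h_p)$. Then $a_0=a_T=1$ and
$$\mu_p(G_p)=b_p/a_{p+1}.\tag{2}$$
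Since $h_{p,q+1}-h_{p,q}=Q_{p,q}(G_q-1)$, condition (S) gives a constant $H$ with
$$\|h_{p,q}\|\le H,\qquad \|h_{p,q}-h_p\|\le C\rho^{q-p},\qquad 1\le\kappa_p\le H.\tag{3}$$

**(M) implies (S).** This is a standard argument [13, Chapter 4]. Under (M), $Q_{p,p+m}(x,\cdot)\ge\varepsilon^{m+1}Q_{p,p+m}(y,\cdot)$, and $h_{p,q}\le\varepsilon^{-m-1}$. The Markov kernel $Q_{p,q}/h_{p,q}$ factors into the kernels $Q_{r,r+m}(x,dz)h_{r+m,q}(z)/h_{r,q}(x)$ and one shorter kernel. Each $m$-step factor satisfies Doeblin's condition with constant $\varepsilon^{2m+2}$. Hence
$$\operatorname{osc}(Q_{p,q}f/h_{p,q})\le C\rho^{q-p}\|f\|.\tag{4}$$
If $\eta_q(f)=0$, this ratio has mean zero under $h_{p,q}\eta_p$. So (S) holds, with constants independent of $\eta_0$.

**Lemma 1.** Assume (S). Let $(\xi_p^i)_{p<T}$ be any array adapted to a filtration $(\mathcal G_p)_{p\ge-1}$, and define $\mu_p,\phi_p$ from it as above. Suppose that the particles of generation $p$ are independent given $\mathcal G_{p-1}$, and that
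$$|\mathbb E[\mu_p(f)\mid\mathcal G_{p-1}]-\phi_p(f)|\le C\theta_p\|f\|$$
for numbers $1/N\le\theta_0\le\theta_1\le\dots\le N^{-1/2}$. There is $c_1>0$ such that the following holds. If $q<T\le e^{c_1N/2}$, $\nu\in\{\mu_q,\phi_q\}$, $\|f\|\le1$ and $\eta_q(f)=0$, then:

1. $\mathbb P(|\nu(f)|>x)\le CTe^{-c_1Nx^2}$ for $0<x\le1$;
2. $\mathbb E[\nu(f)^2]\le C/N$ and $|\mathbb E\,\nu(f)|\le C\theta_q$;
3. $|\mathbb E[W\nu(f)]|\le C(\theta_q+\rho^{q-s})$ if $s\le q$ and $W$ is $\mathcal G_{s-1}$-measurable with $|W|\le1$.

*Proof.* Put $x_p=\phi_p(Q_{p,q}f)$, $y_p=\mu_p(Q_{p,q}f)$, $e_p=y_p-x_p$ and $g_p=\mu_p(G_p)-1$. Then $x_0=0$ and $x_{p+1}=y_p/(1+g_p)$. If $1+g_p\ge\sqrt\rho$ for all $p<q$, it follows that
$$|\nu(f)|\le\Sigma_q(f):=\sum_{p\le q}\rho^{-(q-p)/2}|e_p|.$$
By Hoeffding's inequality and (S), $e_p$ has sub-Gaussian norm at most $C\rho^{q-p}N^{-1/2}$. So $\Sigma_q(f)$ has sub-Gaussian norm at most $CN^{-1/2}$.

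Outside an event of probability $CTe^{-c_1N}$ we therefore have $\Sigma_q(G_q-1)\le1-\sqrt\rho$ for all $q<T$. In that case $|g_q|\le1-\sqrt\rho$ for all $q<T$, by induction on $q$. This proves part 1 and the second-moment bound.

Also $x_{p+1}=y_p-x_{p+1}g_p$, so
$$x_q=\sum_{p<q}(e_p-x_{p+1}g_p),\qquad y_q=x_q+e_q.$$
Cauchy–Schwarz gives $\mathbb E|x_{p+1}g_p|\le C\rho^{q-p}/N$. We have $|\mathbb E[We_p]|\le C\rho^{q-p}\theta_p$ for $p\ge s$, and $|e_p|\le C\rho^{q-p}$ for $p<s$. Summing proves part 3. With $s=0$ and $W=1$ it proves the bias bound. ∎

## 3. Proof of Theorem 1(a) and (b)

We may assume $n^2\le N$ and $N$ large. A total variation bound needs only a lower bound on the probability of each typical genealogy. We obtain one from Jensen's inequality.

### 3.1 Positions along a fixed genealogy

Fix a possible value $\pi=(\pi_p)$ of the genealogy, and put
$$k_p=|\pi_p|,\qquad j_p=k_{p+1}-k_p,\qquad\theta_p=k_p/N.$$
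Let $s$ be the largest $p$ with $k_p=1$, or $s=0$ if there is none. The blocks of $\pi_s,\dots,\pi_T$ are the vertices of a forest. Write $p(v)$ for the generation of a vertex $v$.

A *fork* is a vertex with at least two children. If a fork $v$ has a fork among its strict ancestors, let $\ell_v$ be the distance to the nearest one. Otherwise put $\ell_v=\infty$. Call $\pi$ *regular* if every fork $v$ has exactly two children and $\ell_v\ge\ell_0$, where $\ell_0$ is a large constant. Assume that $\pi$ is regular.

Set $u_v=1$ at the leaves. For $p(v)=p<T$ set
$$u_v=z_v^{-1}\prod_{w\text{ child of }v}Q_{p+1}u_w,$$
with the number $z_v$ chosen so that $\eta_p(u_v)=1$. Thus $z_v=1$ unless $v$ is a fork.

Given a probability measure $\phi$, define random positions $(x_v)$, called the *spine*. Each root $o$ independently has law $u_o\phi/\phi(u_o)$. Each child $w$ of a vertex at $x$ in generation $p$ independently has law $Q_{p+1}(x,dy)u_w(y)/Q_{p+1}u_w(x)$. The factors $u_v$ cancel, so the joint law is
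$$\frac{\prod_o\phi(dx_o)\prod_{v\to w}Q_{p(w)}(x_v,dx_w)}{\prod_o\phi(u_o)\prod_vz_v}.\tag{5}$$

**Lemma 2.** If $\ell_0$ is large enough, then $\|u_v\|\le C$ for all $v$, and
$$\prod_vz_v\ge\prod_p\kappa_p^{j_p}\ \exp\Big(-C\sum_{v\text{ fork}}\rho^{\ell_v}\Big).\tag{6}$$
Suppose also that either $s=0$ and $\phi=\eta_0$, or $s>0$ and $\phi(u_o)\ge1/2$. Then
$$\sum_v|\mathbb E\,h_{p(v)}(x_v)-\kappa_{p(v)}|\le Cn.\tag{7}$$

*Proof.* Put $B_1=2(H+1)^2$. We show by induction from the leaves that $z_v\ge1/2$ and $\|u_v\|\le B_1$ at forks.

Let $v$ be a fork in generation $p$. Each of its two branches contributes a factor $h_p+e$ to $z_vu_v$. If the branch has no further fork, then $e=0$. Otherwise, with $w$ its next fork,
$$e=Q_{p,p(w)}(u_w-h_{p(w)}),\qquad \|e\|\le BB_1\rho^{\ell_w}\le1/5.$$
So $z_v\ge\kappa_p-\|e_1\|-\|e_2\|-\|e_1\|\|e_2\|\ge1/2$, and $\|u_v\|\le B_1$. Taking logarithms and summing gives (6). The same estimate gives $\|u_v\|\le HB_1$ at all vertices, and shows that each factor at a fork is at most $H+1$.

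Now cut the forest into at most $2n$ segments. Each starts at a root or at a child of a fork, and ends at the first fork or leaf it meets. Consider a segment with vertices $v_p$, $p_1\le p\le p_2$. Write the law of its first position as $u_{v_{p_1}}\alpha$. Then $x_{v_p}$ has law $u_{v_p}\cdot\alpha Q_{p_1,p}$.

We claim that $\alpha(1)\le B_2:=4B(H+1)$, and that $\alpha Q_{p_1,p_2}1\le2$ if the segment ends at a fork. We use induction from the roots.

- For a root segment, $\alpha=\phi/\phi(u_o)$. If $s=0$, both masses equal $1$. If $s>0$, the root is itself a fork and $\alpha(1)\le2$.
- Passing from a fork $v$ to a child multiplies the measure by $z_v^{-1}$ and by the sibling's factor, and then applies $Q_{p(v)+1}$. The new mass is at most $2\cdot2(H+1)B=B_2$.
- If a non-root segment ends at a fork $w$, then
$$\alpha Q_{p_1,p_2}1=1+\alpha Q_{p_1,p_2}(1-u_w)\le1+B_2BB_1\rho^{\ell_0-1}\le2.$$

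The function $u_{v_p}\big(h_p-\eta_p(h_pu_{v_p})\big)$ has $\eta_p$-mean zero. So (S) and the claim give
$$|\mathbb E\,h_p(x_{v_p})-\eta_p(h_pu_{v_p})|\le C\rho^{p-p_1}.$$
Moreover $|\eta_p(h_pu_{v_p})-\kappa_p|\le\|u_{v_p}-h_p\|\le C\rho^{p_2-p}$. Each segment therefore contributes $O(1)$ to (7). ∎

### 3.2 An exact formula

Define a new law $\tilde{\mathbb P}$ as follows.

1. Run the ordinary system through generation $s-1$.
2. Draw the whole spine with $\phi=\phi_s$.
3. For $p=s,\dots,T-1$ in turn, let the first $k_p$ particles be the spine positions of generation $p$. Draw the others independently from $e^{-\theta_ph_p}\phi_p/\phi_p(e^{-\theta_ph_p})$.

Let $\mathcal G_p$ be generated by the generations up to $p$ and, when $p\ge s-1$, by the whole spine. Lemma 1 applies to $\tilde{\mathbb P}$ with this filtration.

The event $\{\Pi=\pi\}$ is a disjoint union over the $\prod_{p=s}^{T-1}(N)_{k_p}$ ways to assign particle indices to the non-leaf vertices, where $(N)_k$ is the falling factorial. By symmetry these are equally likely. Given generation $p$, a specified particle picks a specified parent at $x$ and lands in $dy$ with probability $Q_{p+1}(x,dy)/(N\mu_p(G_p))$. Unconstrained particles have law $\phi_{p+1}$. With (5) this gives
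$$\mathbb P(\Pi=\pi)=\prod_{p=s}^{T-1}\frac{(N)_{k_p}}{N^{k_{p+1}}}\ \prod_vz_v\ \ \tilde{\mathbb E}\,e^L,\tag{8}$$
where
$$e^L=\prod_o\phi_s(u_o)\prod_{p=s}^{T-1}\Big[\mu_p(G_p)^{-k_{p+1}}\prod_{i>k_p}\phi_p(e^{-\theta_ph_p})\,e^{\theta_ph_p(\xi_p^i)}\Big].$$

Put $S_p=\sum_{p(v)=p}h_p(x_v)$. In Sections 3.2–3.4, sums and products over $p$ range over $s\le p<T$. By (2),
$$L=\sum_o\big(\log\phi_s(u_o)-\log a_s\big)-\sum_pj_p\log b_p+\sum_pL_p,\tag{9}$$
where, dropping the index $p$ on the right,
$$L_p=k\log a-k\log b+kb-\theta S+(N-k)\log\phi(e^{-\theta h}).$$

### 3.3 The Jensen bound

**Lemma 3.** If $T\le e^{cN}$ with $c$ small enough, then
$$\log\tilde{\mathbb E}\,e^L\ge-\sum_p\binom{k_p}2\frac{\kappa_p-1}N-C\Big(\frac{n^2}N+\sum_p\frac{k_p^3}{N^2}\Big).$$

*Proof.* Let $\Omega$ be the event that all the quantities $\phi_s(u_o),a_p,b_p$ are at least $1/2$. Lemma 1 gives $\tilde{\mathbb P}(\Omega^c)\le CT^2e^{-c_2N}$. For small $c$, therefore, $nT\,\tilde{\mathbb P}(\Omega^c)\le C/N$.

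Fix a smooth function $\operatorname{lg}$ on $[0,\infty)$ that equals $\log$ on $[1/2,\infty)$. Define $L^\circ$ and $L_p^\circ$ by applying $\operatorname{lg}$ instead of $\log$ to those quantities. Then $L^\circ=L$ on $\Omega$, and $|L^\circ|\le CnT$ everywhere. Jensen's inequality conditional on $\Omega$ gives
$$\log\tilde{\mathbb E}\,e^L\ge\log\tilde{\mathbb P}(\Omega)+\tilde{\mathbb E}[L^\circ\mid\Omega]\ge\tilde{\mathbb E}L^\circ-C/N.$$
By part 2 of Lemma 1 and Taylor's formula, the first two sums in (9) contribute $O(n^2/N)$ to $\tilde{\mathbb E}L^\circ$.

Fix $p$, and put $\chi(x)=x-1-\operatorname{lg}x$ and $\sigma^2=\phi(h^2)-a^2$. Note that $\chi'(1)=0$ and $\chi''(1)=1$. Since $\log\phi(e^{-\theta h})=-\theta a+\theta^2\sigma^2/2+O(\theta^3)$,
$$L_p^\circ=k(\chi(b)-\chi(a))-\theta S+k\theta(a+\sigma^2/2)+O(k\theta^2).$$
Under the tilted law, $h$ has mean $a-\theta\sigma^2+O(\theta^2)$ and variance $\sigma^2+O(\theta)$. Write $\tilde{\mathbb E}_*$ for expectation given $\mathcal G_{p-1}$. Using $S\le Hk$ and $1/N\le\theta$, we get
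$$\tilde{\mathbb E}_*[b-a]=\frac SN-\theta(a+\sigma^2)+O(\theta^2),\qquad \tilde{\mathbb E}_*[(b-a)^2]=\frac{\sigma^2}N+O(\theta^2).$$
The third and fourth conditional central moments of $b$ are $O(N^{-2})$. Hence $\tilde{\mathbb E}_*[(b-a)^3]$ and $\tilde{\mathbb E}_*[(b-a)^4]$ are $O(\theta^2)$. Taylor's formula with a fourth-order remainder now gives
$$\tilde{\mathbb E}_*L_p^\circ=-\theta S+\theta S\chi'(a)+k\theta\Big[a+\frac{\sigma^2}2-\chi'(a)(a+\sigma^2)\Big]+\frac\theta2\chi''(a)\sigma^2+O(k\theta^2).$$

By part 2 of Lemma 1, a fixed smooth function of $(\phi(h),\phi(h^2))$ has expectation equal to its value at $(1,\kappa_p)$, up to $O(\theta)$. Since $S$ is $\mathcal G_{s-1}$-measurable and $\chi'(a)=a-1+O((a-1)^2)$, parts 2 and 3 give $\tilde{\mathbb E}[S\chi'(a)]=O(k\theta+k\rho^{p-s})$. Also
$$-k\theta\kappa_p+k\theta\Big(1+\frac{\kappa_p-1}2\Big)+\frac\theta2(\kappa_p-1)=-\binom k2\frac{\kappa_p-1}N.$$
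Therefore
$$\tilde{\mathbb E}L_p^\circ=-\binom{k_p}2\frac{\kappa_p-1}N-\theta_p(\tilde{\mathbb E}S_p-k_p\kappa_p)+O\Big(\frac{k_p^3}{N^2}+\frac{n^2}N\rho^{p-s}\Big).$$
Finally, apply (7) conditionally on $\phi_s$. It gives
$$\sum_p|\tilde{\mathbb E}S_p-k_p\kappa_p|\le Cn+CnT\,\tilde{\mathbb P}(\Omega^c)\le Cn.$$
Since $\theta_p\le n/N$, summing over $p$ proves the lemma. ∎

### 3.4 Comparison with the coalescent

Let $\mathsf K$ be the law of $(\mathcal K(\Lambda_p))_{0\le p\le T}$. For regular $\pi$, the step from $\pi_{p+1}$ to $\pi_p$ consists of $j_p$ specified disjoint pair mergers, in an interval of length $\kappa_p/N$. Throughout that interval the total jump rate is at least $\binom{k_p}2$. Integrating over the merger times gives
$$\mathsf K(\pi)\le\prod_p(\kappa_p/N)^{j_p}\,e^{-\binom{k_p}2\kappa_p/N}.$$
Also $\log((N)_k/N^k)=-\binom k2/N+O(k^3/N^2)$. Combining these facts with (6), (8) and Lemma 3, we obtain for regular $\pi$
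$$\mathbb P(\Pi=\pi)\ge\mathsf K(\pi)e^{-C\mathcal E(\pi)},\qquad \mathcal E(\pi)=\frac{n^2}N+\sum_p\frac{k_p^3}{N^2}+\sum_{v\text{ fork}}\rho^{\ell_v}.$$
Hence
$$d_{n,N,T}=\sum_\pi\big(\mathsf K(\pi)-\mathbb P(\Pi=\pi)\big)_+\le\mathsf K(\text{not regular})+C\,\mathbb E_{\mathsf K}\mathcal E .$$

The coalescent has fewer than $n$ mergers, and each new block merges again at rate at most $n$. Two mergers at most $\ell$ generations apart are at most $H(\ell+1)/N$ apart in time. So the expected number of mergers whose block merges again within $\ell$ generations is at most $H(\ell+1)n^2/N$. A fork with three or more children requires such a merger with $\ell=0$. Thus $\mathsf K(\text{not regular})$ and $\mathbb E_{\mathsf K}\sum_v\rho^{\ell_v}$ are both $O(n^2/N)$.

Since $\kappa_p\ge1$, and $k_p\ge2$ for $p>s$,
$$\mathbb E_{\mathsf K}\sum_p\frac{k_p^3}{N^2}\le\frac1{N^2}+\frac1N\,\mathbb E\int_0^\infty|\mathcal K(t)|^3\,1_{\{|\mathcal K(t)|\ge2\}}\,dt=\frac1{N^2}+\frac1N\sum_{k=2}^n\frac{k^3}{\binom k2}\le\frac{Cn^2}N.$$
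This proves (a).

For (b) we may assume $T>N^2$ and $N^2\le e^{cN}$. Condition on the generations before $p_0=T-N^2$. The remaining system has initial law $\phi_{p_0}$, and satisfies (S) with the same constants. So (a) applies to it, with its own flow $\eta'_p$ and clock $\Lambda'_p$.

Its rates are $\eta'_p(h_p^2)/\eta'_p(h_p)^2$. By (4), $|\Lambda'_p-\Lambda_p|\le C\rho^{N^2/3}$ for $p\ge p_1:=T-\lceil N^2/2\rceil$. On these generations, changing $\Lambda'$ to $\Lambda$ costs at most $Cn^2N^2\rho^{N^2/3}$ in total variation. Finally $\Lambda_{p_1}\ge N/2$, so $\mathcal K(\Lambda_{p_1})$ has one block except with probability at most $4/N$. When it has one block, earlier generations add nothing. ∎

## 4. Sharpness, and the clock of [1]

**Proof of Theorem 1(c).** Here $\kappa_p=1$. Suppose first that $n^2/N$ is at most a small constant. Consider the event that some vertex has at least three children.

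In the particle system, $k$ lineages produce such a vertex with probability at most $\binom k3/N^2$ per step. The expected number of steps with $k$ lineages is at most $(1-e^{-\binom k2/N})^{-1}\le1+N/\binom k2$. So the event has probability at most
$$\sum_{k=3}^n\frac{k-2}{3N}+O(n^4/N^2).$$

For $\mathcal K$, consider the jump from $k$ to $k-1$ blocks. Let $A_k$ be the event that the next jump involves the new block and falls in the same cell of the grid $N^{-1}\mathbb Z$. If time $r$ remains in the cell, the conditional probability of $A_k$ is
$$\frac2{k-1}\Big(1-e^{-\binom{k-1}2r}\Big)=(k-2)\,r\,(1+O(n^2/N)).$$
The preceding holding time is exponential with rate at most $n^2$, so $r$ has density $N(1+O(n^2/N))$ on $[0,1/N]$. Also $\mathbb P(A_j\cap A_k)\le jk/N^2$ for $j\ne k$, and $\mathcal K$ is absorbed by time $N$ except with probability $O(N^{-2})$. By Bonferroni's inequality, the event has $\mathsf K$-probability at least
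$$\sum_{k=3}^n\frac{k-2}{2N}-O(n^4/N^2).$$
The two bounds differ by at least $cn^2/N$. Restriction to a subsample shows that $d_{n,N,T}$ is nondecreasing in $n$, which handles larger $n$. ∎

**An example.** On two states take $Q=\frac16\begin{pmatrix}5&2\\2&2\end{pmatrix}$ and $\eta_0=(\frac23,\frac13)$. The bounds of [1, Lemma 3] hold; replace each state by an interval if Lebesgue densities are wanted. We have $\eta_p=\eta_0$, $G=Q1=(\frac76,\frac23)$ and $Q^j1\to(\frac65,\frac35)$. So $\kappa_p\to27/25$ as $T-p\to\infty$.

The clock of [1] advances by $c_N=\sum_i\nu_i(\nu_i-1)/(N)_2$ per generation, where the $\nu_i$ are the offspring counts. The variable $Nc_N$ is bounded in $L^2$ and has conditional mean $\mu_p(G^2)/\mu_p(G)^2$. By Lemma 1, this mean tends in $L^1$ to $\eta_0(G^2)=19/18$. So over $tN$ generations that clock advances by $19t/18+o(1)$ in probability.

By Theorem 1, on that clock pairs merge at limiting rate $\frac{27}{25}\cdot\frac{18}{19}=\frac{486}{475}$. The rate asserted in [1, Corollary 1] is $1$.

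## 5. Proof of Theorem 2

### 5.1 Preliminaries

Expectations now also average over $(X,Y)$. Given $Y_0,\dots,Y_{q-1}$, the law of $X_p$ is $h_{p,q}\eta_p$. So (E1) says that $\mathbb E\,\eta_p(h_{p,q}^2)\le C$ and
$$\omega(\lambda):=\sup_{p\le q}\mathbb E\,\eta_p\big(h_{p,q}^21_{\{h_{p,q}>\lambda\}}\big)\to0\qquad(\lambda\to\infty).$$
By (E1), $\Xi_0$ is integrable and the convergence in (E2) holds in $L^1$.

Given $Y_0,\dots,Y_{p-1}$ and generations $0,\dots,p$, the observation $Y_p$ has density $y\mapsto\eta_p(g(\cdot,y))$. Since $Z_{p+1}/Z_p=\mu_p(g(\cdot,Y_p))/\eta_p(g(\cdot,Y_p))$, the process $Z$ is a mean-one martingale in that filtration. Hence
$$\mathbb P(\max_pZ_p>K)\le1/K.\tag{10}$$

We use a second filtration $(\mathcal F_p)$. It is generated by all of $Y$, the generations up to $p$ with their parent indices, and any independent random marks attached to those generations.

Put $\gamma_p=Z_p\mu_p$ and $\bar\gamma_p=Z_p\phi_p$. Then $\mathbb E[\gamma_p\mid\mathcal F_{p-1}]=\bar\gamma_p=\gamma_{p-1}Q_p$, and both measures have mean $\eta_p$ given $Y$. In particular $M_p=\gamma_p(h_p)$ is a mean-one $\mathcal F$-martingale.

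Let $I_p=1\{Z_0,\dots,Z_p\le K\}$, which is $\mathcal F_{p-1}$-measurable. For $f$ depending on $Y$, conditional independence gives
$$\mathbb E\big[I_p\,((\gamma_p-\bar\gamma_p)(f))^2\big]\le\frac KN\,\mathbb E\,\eta_p(f^2).\tag{11}$$
It follows that $\mathbb E[I_pM_{p-1}^2]\le1+CK$, and that $M_0\to1$ in probability.

Telescoping gives $Z_q-M_{q-1}=\sum_{p<q}(\gamma_p-\bar\gamma_p)(h_{p,q}-h_p)$. Also $\mathbb E\,\eta_p(h_{p,q}h_p)=\mathbb E\,h_{p,q}(X_p)$. By (11) and (E2),
$$\mathbb E[I_q(Z_q-M_{q-1})^2]\le\frac KN\sum_{p<q}\big(\mathbb E\,h_{p,T}(X_p)-\mathbb E\,h_{p,q}(X_p)\big)\to0,\tag{12}$$
uniformly in $q\le T$. Indeed, the summands are bounded, and they are small when $\min(p,q-p)$ is large.

### 5.2 Inherited colours

Colour generation $p_0$ in an $\mathcal F_{p_0}$-measurable way, using a fixed finite set of colours. Children inherit their parent's colour. Treat colour as part of the state, and write $1_c$ for the indicator of colour $c$. The bound (11) remains true with $f1_c$ in place of $f$ on its left side.

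The vector $m_p=(\gamma_p(h_p1_c))_c$ is a martingale, with coordinate sum $|m_p|=M_p$. Define
$$\mathcal L=\frac12\sum_{c,d}\big(\kappa|m|m^c\delta_{cd}-m^cm^d\big)\partial_c\partial_d .$$

**Lemma 4.** Let $U(t,m)$ be smooth with compact support, and write $U_p=U(p/N,m_p)$. Then
$$\mathbb E\Big[W\sum_{p=p_0+1}^{p_1}\Big(U_p-U_{p-1}-\frac1N\big((\partial_t+\mathcal L)U\big)_{p-1}\Big)\Big]\to0.$$
The convergence is uniform over $p_0\le p_1\le T$, colourings, and $\mathcal F_{p_0}$-measurable $W$ with $|W|\le1$.

*Proof.* Insert $I_p$ in the $p$-th summand. The omitted increments of $U$ telescope, so by (10) this changes the expectation by $O(1/K)$. It suffices to treat fixed $K$.

*Taylor expansion.* Let $\Delta_p=m_p-m_{p-1}$. Split it as $\Delta'_p+\Delta''_p$ according to $h_p=h_p1_{\{h_p\le\lambda\}}+h_p1_{\{h_p>\lambda\}}$. The moment bound for bounded independent summands and (11) give
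$$\mathbb E\big[I_p\min(|\Delta_p|^2,|\Delta_p|^3)\big]\le C\,\mathbb E\big[I_p(|\Delta'_p|^3+|\Delta''_p|^2)\big]\le\frac{CK^3\lambda^3}{N^{3/2}}+\frac{CK\omega(\lambda)}N.$$
So the left side is $o(1/N)$. Also $\mathbb E[I_p|\Delta_p|]=O(N^{-1/2})$. The Taylor remainder is $O(\min(|\Delta_p|^2,|\Delta_p|^3)+|\Delta_p|/N+N^{-2})$, so the remainders sum to $o(1)$.

The conditional covariance of $\Delta_p$ is
$$N^{-1}\big(Z_p\bar\gamma_p(h_p^21_c)\delta_{cd}-m_{p-1}^cm_{p-1}^d\big).$$
Fix $c$, and put $\psi_p=(\partial_c^2U)_p$ and $D_p=\bar\gamma_p(h_p(h_p-\kappa)1_c)$. It remains to prove
$$\frac1N\sum_p\mathbb E\Big[WI_p\psi_{p-1}\big(Z_pD_p+\kappa(Z_p-M_{p-1})m_{p-1}^c\big)\Big]\to0.$$
The second term vanishes by (12), because $\psi_{p-1}m_{p-1}^c$ is bounded.

*Freezing the coefficient.* Put $J_p=I_p\psi_{p-1}Z_p$, so $|J_p|\le CK$. Split the range of $p$ into blocks of fixed length $\ell$, and let $s=s(p)$ be the first index in the block of $p$. An incomplete last block contributes $O(K\ell/N)$. We have
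$$|D_p|\le(\lambda+\kappa)M_{p-1}+\bar\gamma_p\big(h_p^21_{\{h_p>\lambda\}}\big),$$
$$|J_p-J_s|\le I_p|\psi_{p-1}Z_p-\psi_{s-1}Z_s|+CK(I_s-I_p).$$
The first term in the second bound is bounded. It tends to zero in probability, uniformly in $p$, by (11) and (12). Since $I_pM_{p-1}$ is bounded in $L^2$, the product of this term with $M_{p-1}$ tends to zero in $L^1$. For the other term, the martingale property gives
$$\sum_p\mathbb E[(I_{s(p)}-I_p)M_{p-1}]=\mathbb E\Big[M_T\sum_p(I_{s(p)}-I_p)\Big]\le\ell.$$
So replacing $J_p$ by $J_s$ costs at most $o(1)+CK\omega(\lambda)$. As $\lambda$ is arbitrary, the cost is $o(1)$.

*Averaging.* For one block,
$$\mathbb E\Big[\sum_{p=s}^{s+\ell-1}D_p\,\Big|\,\mathcal F_{s-1}\Big]=\bar\gamma_s(1_cf_s),\qquad f_s=\sum_{p=s}^{s+\ell-1}Q_{s,p}\big(h_p(h_p-\kappa)\big).$$
Given $Y_0,\dots,Y_{T-1}$ and $X_s=x$, the law of $X_p$ is $Q_{s,p}(x,dy)h_p(y)/h_s(x)$. By conditional Jensen,
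$$\mathbb E|\bar\gamma_s(1_cf_s)|\le\mathbb E\,\eta_s(|f_s|)\le\mathbb E\Big|\sum_{p=s}^{s+\ell-1}(h_p(X_p)-\kappa)\Big|.$$
The factor $WJ_s$ is $\mathcal F_{s-1}$-measurable. Summing over blocks and using (E2), the limit superior of the remaining expression is at most $CK\,\mathbb E|\ell^{-1}\sum_{p<\ell}\Xi_p-\kappa|$ in absolute value. This tends to zero as $\ell\to\infty$, by the ergodic theorem. ∎

### 5.3 Proof of part (a)

In the coordinates $x=|m|$ and $w=m/|m|$, the coefficient matrix of $\mathcal L$ is $\kappa x^2w^c(\delta_{cd}-w^d)+(\kappa-1)m^cm^d$. Hence
$$\mathcal L=\kappa\mathcal A+\frac{\kappa-1}2x^2\partial_x^2,\qquad \mathcal A=\frac12\sum_{c,d}w^c(\delta_{cd}-w^d)\partial_{w^c}\partial_{w^d}.$$
Here $\mathcal A$ is the Wright–Fisher generator.

Let $\zeta:\mathbb R\to[0,1]$ be smooth with compact support and equal to $1$ near $0$. Put $\zeta_R(x)=\zeta(R^{-1}\log x)$ for $R\ge1$, so that $x^2\zeta_R''=O(1/R)$. Apply Lemma 4 to $\zeta_R(|m|)$, cut off outside the relevant range of $(t,m)$. It gives $\mathbb E\,\zeta_R(M_p)\ge1-C/R-o(1)$. Thus
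$$\log M_p\text{ is tight as }N\to\infty,\text{ uniformly in }p\le T.\tag{13}$$

Let $f$ be a polynomial, and let $p_i/N\to t_i$ for $i=0,1$. Apply Lemma 4 to $\zeta_R(x)\,e^{\kappa(t_1-t)\mathcal A}f(w)$, and let $R\to\infty$ using (13). With $w_p=m_p/M_p$, we obtain
$$\mathbb E[f(w_{p_1})\mid\mathcal F_{p_0}]-e^{\kappa(t_1-t_0)\mathcal A}f(w_{p_0})\to0\quad\text{in }L^1.\tag{14}$$
We recall the classical moment duality. For $f(w)=w^{c_1}\cdots w^{c_n}$, run $\mathcal K$ for time $t$ and colour its blocks independently with law $w$. Then $e^{t\mathcal A}f(w)$ is the probability that $1,\dots,n$ receive colours $c_1,\dots,c_n$.

Fix $0<s_1<\dots<s_r<\tau$. Give each particle in the generations $T-\lfloor s_jN\rfloor$ an independent uniform mark in $\{1,\dots,d\}$. A particle's colour is the list of marks on its ancestral line. Likewise mark the blocks of $\mathcal K(\kappa s_j)$ for each $j$.

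Follow, forward in time and for all sample sizes, the conditional law given $Y$ of the colours of independent draws from generation $p$, made with probabilities proportional to $h_p$.

- Between marked generations, (14) and duality show that these laws asymptotically obey the same recursion as for the marked coalescent.
- At a marked generation, two draws coincide with conditional probability $Z_p\gamma_p(h_p^2)/(NM_p^2)$. This tends to zero in probability by (10), (13) and (E1). So the draws asymptotically receive independent new marks.
- At generation $T$ we have $h_T=1$. By exchangeability, the draws may be replaced by particles $1,\dots,n$, at cost $O(n^2/N)$.

Hence the conditional law of the sample's colours converges in probability to that for the marked coalescent. In both models the marks determine the $r$ partitions, except with probability at most $r\binom n2/d$. Letting $d\to\infty$ gives convergence of finite-dimensional distributions.

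Finally take a fine grid on $[0,t^*]$. With probability close to one, the limit has at most one jump per cell, and none in the first or last cell. Any coarsening path that agrees with it on the grid is then within one mesh width of it in the $J_1$ metric. This proves (a). ∎

### 5.4 Proof of parts (b) and (c)

**(b)** Extend the process to negative times. Let $\mathsf R$ be the law of $(X_0,(Y_p)_{p\in\mathbb Z})$. Let $\mathsf R'$ be the product of the laws of $(X_0,Y_{<0})$ and $Y_{\ge0}$.

On $\sigma(X_0,Y_{<b})$ the density of $\mathsf R$ with respect to $\mathsf R'$ is $h_{0,b}(X_0)$. By (E1) this martingale is bounded in $L^2(\mathsf R')$, so $D=d\mathsf R/d\mathsf R'$ exists. By Bayes' formula, $h_{p,p+b}(X_p)$ shifted back by $p$ steps equals
$$\frac{\mathbb E_{\mathsf R'}[D\mid X_0,Y_{<b}]}{\mathbb E_{\mathsf R'}[D\mid Y_{-p},\dots,Y_{b-1}]}.$$
As $p,b\to\infty$, numerator and denominator converge in $L^2(\mathsf R')$, and hence in $\mathsf R$-probability. The limiting denominator is $\mathsf R$-almost surely positive. Let $\Xi_0$ be the limiting ratio, and let $\Xi_p$ be its shifts.

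**(c)** The predictive variance $V_p$ is obtained by iterating the first map in (1). The likelihood of $b$ observations from time $p$ on has precision $J_b$ in $X_p$, where $J_b$ is obtained by iterating the second map from $J_0=0$. Both sequences are bounded, and they converge to $V$ and $J$.

Let $\epsilon_1$ and $\epsilon_2$ be the standardised prediction and smoothing errors for $X_p$. Their correlation is $\varrho=(1+V_pJ_{q-p})^{-1/2}$, and
$$h_{p,q}(X_p)=\varrho^{-1}e^{(\epsilon_1^2-\epsilon_2^2)/2}.$$
The exponent is distributed as $\sqrt{1-\varrho^2}$ times a product of two independent standard normals. So
$$\mathbb E\big[h_{p,q}(X_p)^\beta\big]=\varrho^{-\beta}\big(1-\beta^2(1-\varrho^2)\big)^{-1/2}.$$
Since $\varrho$ is bounded below, this is bounded for some $\beta>1$, which gives (E1). At $\beta=1$ it equals $\varrho^{-2}$, which tends to $1+VJ$.

For the stationary initial law, (E2) follows from (b). For another Gaussian initial law, drive a stationary copy with the same noise variables. The prediction errors obey contracting linear recursions whose coefficients have the same limits. Each smoothing error is a linear combination of the prediction error and later noises, with coefficients continuous in $V_p$. So the two pairs $(\epsilon_1,\epsilon_2)$ differ by $o(1)$ in $L^2$ as $p\to\infty$, and (E2) carries over. ∎

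## 6. Proof of Theorem 3

The following survival bound needs no assumption on the model. As before, $\mathcal F_p$ is the history up to generation $p$, together with $Y$ in the hidden Markov case.

**Lemma 5.** Let $p<T$ and $\delta>0$, and let $A$ be an $\mathcal F_p$-measurable set of particles in generation $p$. Put $\bar h=(T-p)^{-1}\sum_{r=p+1}^Th_{p,r}$. Then
$$\mathbb P\Big(A\text{ has descendants at }T,\ \min_{p<r\le T}\frac{Z_r}{Z_p}\ge\delta\ \Big|\ \mathcal F_p\Big)\le\frac{2Ne^{(T-p)/N}}{\delta(T-p)}\,\mu_p(\bar h1_A).$$

*Proof.* Define $f_T=\infty$ and $f_r=Q_{r+1}(1-e^{-f_{r+1}})$. Let $A_r$ be the set of descendants of $A$ in generation $r$. Put $\lambda_r=Z_r/(\delta Z_p)$ and
$$W_r=1-\exp\Big(-\lambda_r\sum_{i\in A_r}f_r(\xi_r^i)\Big).$$
Then $W_T=1\{A_T\ne\emptyset\}$. By conditional independence, $\mathbb E[W_{r+1}\mid\mathcal F_r]=1-(1-x/N)^N$, where
$$x=\frac{\lambda_r}{\lambda_{r+1}}\sum_{i\in A_r}Q_{r+1}\big(1-e^{-\lambda_{r+1}f_{r+1}}\big)(\xi_r^i)\in[0,N].$$
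On the $\mathcal F_r$-measurable event $\{\lambda_{r+1}\ge1\}$, concavity gives $x\le\lambda_r\sum_{i\in A_r}f_r(\xi_r^i)$. The inequalities $e^{-x}-(1-x/N)^N\le x^2e^{-x}/N$ and $x^2\le e^x-1$ give
$$1-(1-x/N)^N\le(1+1/N)(1-e^{-x}).$$
So on that event $\mathbb E[W_{r+1}\mid\mathcal F_r]\le(1+1/N)W_r$. Iterating, the probability in the lemma is at most $e^{(T-p)/N}\delta^{-1}N\mu_p(f_p1_A)$.

Put $y_r=Q_{p,r}f_r$. The bound $1-e^{-y}\le2y/(2+y)$ and Jensen's inequality give, pointwise,
$$\frac1{y_r}\ge\frac1{y_{r+1}}+\frac1{2h_{p,r+1}}.$$
Hence $f_p\le2/\sum_{r=p+1}^Th_{p,r}^{-1}\le2\bar h/(T-p)$. ∎

**Parts (a) and (c).** Let $F_n$ be the distribution function of the height of the $n$-coalescent. Then $F_n\downarrow F$ uniformly, and $F$ is uniformly continuous with $F(0)=0$. The whole tree is at least as high as the tree of a sample. So Theorems 1 and 2 give the required upper bounds on the probabilities.

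For the lower bounds, fix a small $\epsilon>0$ and put $T'=T-\lceil\epsilon N\rceil$. In (c) take $p=T-\lfloor tN\rfloor$ and $\epsilon<t$. In (a), generations $p\ge T'$ have $\Lambda_p\le H\epsilon+o(1)$, so we may assume $0\le p<T'$.

Let $\Gamma$ be the event that particles $1,\dots,n$ of generation $T'$ have a common ancestor in generation $p$. On $\Gamma$, let $A$ be the set of particles of generation $T'$ with a different ancestor in generation $p$. Off $\Gamma$, let $A=\emptyset$. Then
$$\Gamma\subset\{\mathcal H_N\le T-p\}\cup\{A\text{ has descendants at }T\}.\tag{15}$$
Among $n+1\ge3$ particles, at most one can be the sole exception to a common ancestry. Exchangeability therefore gives $\mathbb E|A|\le N/(n+1)$.

Apply Lemma 5 at generation $T'$, with $\mu_{T'}(\bar h1_A)^2\le\mu_{T'}(\bar h^2)|A|/N$. It yields
$$\lim_{n\to\infty}\limsup_{N\to\infty}\mathbb P(A\text{ has descendants at }T)=0,\tag{16}$$
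provided that $\mu_{T'}(\bar h^2)$ and $\max_{T'<r\le T}Z_{T'}/Z_r$ are tight. We check this in each case.

*Under (S).* Here $\bar h\le H$. By (2),
$$\frac{Z_r}{Z_{T'}}=\frac{a_{T'}}{a_r}\prod_{q=T'}^{r-1}\frac{b_q}{a_q}.$$
By Lemma 1, with probability tending to one all $a_q,b_q$ lie in $[1/2,H]$. In that case $\log(b_q/a_q)\ge d_q-Cd_q^2$, where $d_q=(b_q-a_q)/\max(a_q,1/2)$. The $d_q$ are martingale differences with $\mathbb E\,d_q^2\le C/N$. Doob's inequality gives tightness, uniformly over the models considered.

*Under (E1) and (E2).* Optional stopping for $Z$ gives
$$\mathbb P(\min_{r\le T}Z_r<\delta)\le\sqrt\delta+\mathbb P(Z_T\le\sqrt\delta).$$
Since $Z_T=M_T$, (10) and (13) show that $\max_{r\le T}|\log Z_r|$ is tight. Also $\mathbb E\,\gamma_{T'}(\bar h^2)\le C$ by convexity. Both tightness claims follow.

It remains to estimate the probability of $\Gamma$. Under (S), Theorem 1 with horizon $T'$, together with (3), gives $\mathbb P(\Gamma)\ge F(\Lambda_p-H\epsilon)-o(1)$. In the hidden Markov case, Theorem 2 gives $\mathbb P(\Gamma\mid Y)\to F_n(\kappa(t-\epsilon))$ in probability. Use (15) and (16), and let $N\to\infty$, then $n\to\infty$, then $\epsilon\to0$. This proves (a) and (c).

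**Part (b).** Under (M), part (a) holds uniformly in the initial law. Consider a window of $N+1$ consecutive generations, conditionally on everything before it. Its clock advances by at least $1$. So for large $N$, with conditional probability at least $F(1)/2>0$, its last generation has a single ancestor in its first. For the finitely many remaining $N$, this probability is at least $N^{-N}$, since all particles may pick the heaviest parent.

If $\min(\mathcal H_N,T)>tN$, this event fails in each of $\lfloor t/2\rfloor$ disjoint windows within the last $tN$ generations. The exponential bound follows. ∎
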